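\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Orthogonal bundles and tensors of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abuaf and Boralevi on the smoothness and irreducibility of the moduli space $M^0_{ort}(r,n)$ of stable orthogonal bundles on $\PP^2$ of rank $r=n$ or $n-1$, with $c_2=n$ and trivial generic splitting. Irreducibility comes down to solving the equations $a_i\wedge b_j=a_j\wedge b_i$ for two triples of vectors. We also determine, in the range of their theorem, when the moduli space is non-empty.
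\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{orthogonal bundle} is a vector bundle admitting an everywhere non-degenerate symmetric bilinear form. Let $M(r,n)$ be the moduli space of stable bundles on $\PP^2$ with rank $r$ and $(c_1,c_2)=(0,n)$. We write $M_{ort}(r,n)$ for its orthogonal locus, and $M^0_{ort}(r,n)\subseteq M_{ort}(r,n)$ for the open set of bundles that are trivial on the general line.

Irreducibility was established by Hulek \cite{Hul} for $M(r,n)$ and by Ottaviani \cite{Ott} for its symplectic locus. Abuaf and Boralevi \cite[Theorem 3.4]{AB} then proved that, for $n$ even, $M^0_{ort}(r,n)$ is smooth and irreducible of dimension $(r-2)n-\binom r2$ if $r=n\ge4$, or if $r=n-1$ and $n\ge 8$. Their argument goes through normal forms of skew-Hamiltonian matrices, explicit equations for their commutators, a connectedness theorem of Grothendieck, and an estimate on the singularities of special linear sections of a determinantal variety.

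We replace all of this by one dimension count. As in \cite{AB}, the bundles are described by certain symmetric forms on $\C^3\ot\C^n$. For $r=n$ these forms fill an open subset of a vector space, and for $r=n-1$ an open subset of the discriminant. A degenerate form has a vector in its kernel, and this vector is a tensor of rank $1$, $2$ or $3$. Tensors of rank $3$ give one irreducible family of forms, and the others give families too small to be components of a hypersurface. Neither the parity of $n$ nor the splitting type plays a role, and we obtain:

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Assume that $r=n\ge4$, or that $r=n-1$ and $n\ge6$. When non-empty, $M_{ort}(r,n)$ and $M^0_{ort}(r,n)$ are smooth and irreducible of dimension $(r-2)n-\binom r2$.}
\medskip

The words ``when non-empty'' appear in \cite[Lemma 2.5]{AB} but not in the main theorem there, and the existence of stable bundles is not checked in that paper. They are needed in exactly two of its cases:

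\medskip
\noindent\textbf{Theorem \ref{existence}.} \emph{If $n\ge8$ is even and $r\in\{n-1,n\}$, then $M^0_{ort}(r,n)$ is non-empty. The spaces $M_{ort}(4,4)$ and $M_{ort}(6,6)$ are empty.}
\medskip

Several ingredients have appeared before. The description by symmetric forms is the one of \cite{Hul,AB}, in the formulation used on higher-dimensional projective spaces by Andrade, Marchesi and Mir\'o-Roig \cite{AMM}, who deduce irreducibility in maximal rank from it as we do. The tangent space computation is that of \cite{AB}. Incidence varieties of kernels are a classical tool, which \cite{AB} applies after normalizing part of the form. The irreducibility of our discriminant is also known: Daleo, Hauenstein and Oeding \cite[Theorem 6.1]{DHO} and Sen \cite[Theorem 6.1]{Sen} prove, using invariant theory and with other applications in view, that its determinantal equation is an irreducible polynomial. Finally, for $r\ge5$ the irreducibility of $M^0_{ort}(r,n)$ can be extracted from the connectedness of moduli of framed principal bundles, proved by Braverman, Finkelberg and Gaitsgory \cite[Proposition 2.25]{BFG} within the theory of maps to Kac--Moody flag schemes; see \cite[Section 2]{Choy}. We assume none of these results. What we add is the direct count of Section \ref{sec:key}, its application to the moduli problem, and Theorem \ref{existence}.

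Section \ref{sec:moduli} contains the standard material on monads and smoothness. In Section \ref{sec:irr} we derive Theorem \ref{main} from a key lemma, which is proved in Section \ref{sec:key}. Section \ref{sec:exist} treats non-emptiness and is not needed for Theorem \ref{main}. A few remarks are collected in Section \ref{sec:rem}.

\section{Orthogonal bundles on $\PP^2$ and their moduli}\label{sec:moduli}

\subsection{Notation}
The ground field is $\C$. We fix vector spaces $U$ and $V$ of dimensions $3$ and $n$, and $\PP^2=\PP(U)$ is the space of lines in $U$. Throughout, $2\le r\le n$. The word \emph{stable} may be read in the sense of either slope or Gieseker stability; the proofs cover both. In either sense stability is an open condition in families, and a bundle $E\in M(r,n)$ is simple and has $\HH^0(E)=0$. For these generalities see \cite{HL}.

\subsection{Linear monads}
A \emph{linear monad} is a complex
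\begin{equation}\label{monad}
V_1\ot\OO(-1)\xrightarrow{\ \alpha\ }K\ot\OO\xrightarrow{\ \beta\ }V_2\ot\OO(1)
\end{equation}
with $\alpha$ injective and $\beta$ surjective on every fiber. Its cohomology is the bundle $\Ker\beta/\im\alpha$. We recall the classical facts, due to Beilinson and to Barth and Hulek.

\begin{lem}\label{monads}
\begin{enumerate}
\item[(a)] A bundle $F$ on $\PP^2$ with $c_1(F)=0$ and $\HH^0(F(-1))=\HH^0(F^*(-1))=0$ is the cohomology of a linear monad with $\dim V_1=\dim V_2=c_2(F)$.
\item[(b)] Every morphism between the cohomology bundles of two linear monads lifts uniquely to a morphism of monads.
\item[(c)] If $F$ is the cohomology of \eqref{monad}, then, functorially, $\HH^1(F(-2))\simeq V_1$ and $\HH^0(F)\simeq\Ker(\HH^0(\beta):K\to U^*\ot V_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Beilinson's spectral sequence \cite[Ch.~II, \S3.1]{OSS} has terms $\HH^j(F(-1)\ot\Omega^{i}(i))\ot\OO(-i)$ and converges to $F(-1)$. The rows $j=0,2$ vanish by the hypothesis, Serre duality and the inclusion $\Omega^1\subset\OO(-1)^3$. The row $j=1$, twisted by $\OO(1)$, is the required monad. Its outer terms have rank $-\chi(F(-2))=-\chi(F(-1))=c_2(F)$.

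(b) By \cite[Ch.~II, Lemma 4.1.3]{OSS}, unique lifting holds for monads $A\to B\to C$ and $A'\to B'\to C'$ provided that $\Ext^{i}(B,A')$, $\Ext^{i}(C,B')$ and $\Ext^{i+1}(C,A')$ vanish for $i=0,1$. This is so here, because $\OO(-1)$ and $\OO(-2)$ have no cohomology.

(c) Split \eqref{monad} into two short exact sequences and take cohomology.
\end{proof}

\subsection{Symmetric forms and orthogonal bundles}
Define a symmetric bilinear product on $U\ot V$, with values in $\Lambda^2U\ot\Lambda^2V$, by
\[
(x\ot a)\cdot(y\ot b)=(x\wedge y)\ot(a\wedge b),
\]
and set $T:=(\Lambda^2U\ot\Lambda^2V)^*$. We view $q\in T$ as the symmetric form $q(v,w)=\langle q,v\cdot w\rangle$ on $U\ot V$. In a basis $x_1,x_2,x_3$ of $U$, these are the forms with matrix
\begin{equation}\label{matrix}
\begin{bmatrix}0&P&Q\\-P&0&R\\-Q&-R&0\end{bmatrix},\qquad P,Q,R\ \text{skew-symmetric of size } n.
\end{equation}
Equivalently, $T$ consists of the symmetric forms for which $x\ot V$ is isotropic for every $x\in U$. Consider the locally closed subvariety
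\[
T_r:=\{q\in T\mid \rk q=2n+r\ \text{and $\Ker q$ contains no tensor of rank }1\}.
\]
For $q\in T_r$, the space $K_q:=(U\ot V)/\Ker q$ carries a non-degenerate form, and each $x\ot V$ with $x\ne0$ embeds in it as an isotropic subspace. So we have a linear monad
\begin{equation}\label{monadq}
V\ot\OO(-1)\xrightarrow{\ \alpha\ }K_q\ot\OO\xrightarrow{\ {}^t\alpha\ }V^*\ot\OO(1).
\end{equation}
Its cohomology $E_q$ has fiber $(x\ot V)^\perp/(x\ot V)$ at $[x]$. As the rank of $q$ is constant on $T_r$, the bundles $E_q$ form an algebraic family.

\begin{prop}\label{dictionary}
Up to isomorphism, the bundles $E_q$ with $q\in T_r$ are exactly the orthogonal bundles $E$ of rank $r$ with $(c_1,c_2)=(0,n)$ and $\HH^0(E)=0$.
\end{prop}

\begin{proof}
The form on $K_q$ makes $E_q$ orthogonal, and its rank and Chern classes are read off \eqref{monadq}. It has no sections by Lemma \ref{monads}(c), since $K_q\to U^*\ot V^*$ is injective.

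Conversely, write $E$ as the cohomology of \eqref{monad} with $V_1=V$ and $\dim K=2n+r$. A symmetric isomorphism $E\to E^*$ lifts to an isomorphism from this monad to its dual. The transpose of the lift is another lift, so the two agree by Lemma \ref{monads}(b). Thus $K$ acquires a non-degenerate symmetric form, and we may identify $V_2=V^*$ and $\beta={}^t\alpha$.

The morphism $\alpha$ is given by a linear map $U\ot V\to K$ which embeds each $x\ot V$, $x\neq0$, as an isotropic subspace. This map is surjective, because its transpose $\HH^0(\beta)$ has kernel $\HH^0(E)=0$. Pulling back the form on $K$ gives $q\in T_r$ with $K_q=K$ and $E_q\simeq E$.
\end{proof}

\subsection{Smoothness}

\begin{lem}\label{smooth}
At each of its points, $M_{ort}(r,n)$ is smooth of dimension $(r-2)n-\binom r2$.
\end{lem}

\begin{proof}
For $E$ stable, Serre duality and simplicity give $\HH^2(E\ot E^*)=0$. Hence $M(r,n)$ is smooth with tangent space $\HH^1(E\ot E^*)$, see \cite[Corollary 4.5.2]{HL}. On the open set where $E^*$ is also stable, $E\mapsto E^*$ is an involution. Its fixed locus is therefore smooth, and is tangent to the invariant vectors. Along this locus $\hh^0(S^2E)+\hh^0(\Lambda^2E)=1$, so both terms are locally constant by semicontinuity. Thus $M_{ort}(r,n)$ is open and closed in the fixed locus.

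At an orthogonal $E$ the differential of the involution is $\xi\mapsto-{}^t\xi$, and its invariant subspace is $\HH^1(\Lambda^2E)$. Since $\HH^0(\Lambda^2E)=\HH^2(\Lambda^2E)=0$, Riemann--Roch gives
\[
\hh^1(\Lambda^2E)=c_2(\Lambda^2E)-\tbinom r2=(r-2)n-\tbinom r2.\qedhere
\]
\end{proof}

\section{Irreducibility results}\label{sec:irr}

\subsection{The discriminant}
Put $D:=\{q\in T\mid\det q=0\}$. Clearly $T_n=T\setminus D$. Moreover $T_{n-1}$ is open in $D$. Indeed, having rank at least $3n-1$ is an open condition, and so is having no tensor of rank $1$ in the kernel, because such tensors form a projective variety.

\begin{lem}[Key lemma]\label{key}
If $n\ge6$, then $D$ is an irreducible hypersurface in $T$, and $T_{n-1}$ is non-empty.
\end{lem}

We postpone the proof to Section \ref{sec:key}.

\subsection{Main Theorem}

\begin{thm}\label{main}
Assume that $r=n\ge4$, or that $r=n-1$ and $n\ge6$. When non-empty, $M_{ort}(r,n)$ and $M^0_{ort}(r,n)$ are smooth and irreducible of dimension $(r-2)n-\binom r2$.
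\end{thm}

\begin{proof}
The set $T_r^s:=\{q\in T_r\mid E_q\text{ is stable}\}$ is open in the vector space $T$ if $r=n$, and in the irreducible variety $D$ if $r=n-1$. So it is irreducible or empty. By Proposition \ref{dictionary}, the image of the classifying morphism $T_r^s\to M(r,n)$ is $M_{ort}(r,n)$. Hence this space and its open subset $M^0_{ort}(r,n)$ are irreducible or empty. Lemma \ref{smooth} gives smoothness and the dimension.
\end{proof}

\section{The key lemma}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{key}]
Let $N=\dim T$. The discriminant $D$ is the projection to $T$ of
\[
Z:=\{(q,[v])\in T\times\PP(U\ot V)\mid v\in\Ker q\}.
\]
For $k=1,2,3$, let $S_k\subset\PP(U\ot V)$ be the set of tensors of rank $k$. It is irreducible of dimension $k(n+3-k)-1$. Let $Z_k$ be the part of $Z$ over $S_k$. The fiber of $Z$ over $[v]$ is the annihilator in $T$ of the image of
\[
\mu_v:U\ot V\to\Lambda^2U\ot\Lambda^2V,\qquad w\mapsto v\cdot w,
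\]
so it is a vector space of dimension $N-3n+\dim\Ker\mu_v$.

Given $v$ of rank $k$, choose the basis of $U$ so that $v=\sum x_i\ot a_i$ with $a_1,\dots,a_k$ independent and the remaining $a_i$ zero. Then $w=\sum x_i\ot b_i$ lies in $\Ker\mu_v$ if and only if
\begin{equation}\label{cartan}
a_i\wedge b_j=a_j\wedge b_i\qquad(1\le i<j\le3).
\end{equation}
Wedging with $a_i$ and with $a_j$ shows that $b_i,b_j\in\langle a_i,a_j\rangle$ whenever $a_i,a_j$ are independent. The solutions are now immediate.
\begin{itemize}
\item $k=1$: the vector $b_1$ is arbitrary, and $b_2,b_3\in\langle a_1\rangle$.
\item $k=2$: from $a_1\wedge b_3=a_2\wedge b_3=0$ we get $b_3=0$. The vectors $b_1,b_2$ lie in $\langle a_1,a_2\rangle$ and satisfy one non-trivial linear condition.
\item $k=3$: we have $b_1\in\langle a_1,a_2\rangle\cap\langle a_1,a_3\rangle=\langle a_1\rangle$, and in the same way $b_i=t_ia_i$ for every $i$. Then \eqref{cartan} reads $t_i+t_j=0$ for $i<j$, so $w=0$.
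\end{itemize}
Hence each $Z_k$ is a vector bundle over $S_k$, and in particular irreducible. The dimensions are:
\[
\begin{array}{c|ccc}
k&\dim S_k&\dim\Ker\mu_v&\dim Z_k\\ \hline
1&n+1&n+2&N-n+3\\
2&2n+1&3&N-n+4\\
3&3n-1&0&N-1
\end{array}
\]
For $n\ge6$ we get $\dim Z=N-1$, so $D\ne T$. Being defined by one equation, $D$ has pure dimension $N-1$. Since $Z_1$ and $Z_2$ have dimension at most $N-2$, the image of $Z_3$ is dense in $D$. Therefore $D$ is irreducible.

Finally, a general $q\in D$ is not in the image of $Z_1$, and its fiber $\PP(\Ker q)$ is finite because $\dim Z=\dim D$. So $q\in T_{n-1}$.
\end{proof}

\section{Existence and low-dimensional cases}\label{sec:exist}

\begin{thm}\label{existence}
If $n\ge8$ is even and $r\in\{n-1,n\}$, then $M^0_{ort}(r,n)$ is non-empty. The spaces $M_{ort}(4,4)$ and $M_{ort}(6,6)$ are empty.
\end{thm}

Call $q\in T$ \emph{special} if there are subspaces $V',V''\subset V$ of dimensions $m$ and $n-m$, with $1\le m\le n/2$, such that $q(U\ot V',U\ot V'')=0$. Testing stability on subspaces of $V$ is an idea of Hulek \cite{Hul}. Counts of isotropic subspaces for systems of skew forms, like the ones below, are classical; see \cite{BGH}.

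\begin{lem}\label{stable}
Let $q\in T_r$, and assume that one of the blocks $P,Q$ in \eqref{matrix} is invertible. Then $E_q$ is trivial on the general line. If $q$ is not special, then $E_q$ is slope stable, and hence also Gieseker stable.
\end{lem}

\begin{proof}
Say $P$ is invertible, and put $L=\langle x_1,x_2\rangle$ and $E=E_q$. The form $q$ is non-degenerate on $L\ot V$, so there is an orthogonal decomposition $K_q=(L\ot V)\oplus W$. For $0\ne x\in L$, the subspace $x\ot V$ is isotropic of half dimension in $L\ot V$, whence $(x\ot V)^\perp=(x\ot V)\oplus W$. Thus $E$ is trivial on $\PP(L)$, and so on the general line.

Suppose that $E$ is not slope stable. Then there is an exact sequence $0\to F\to E\to G\to0$ with $F$ and $G$ non-zero, $G$ torsion-free and $c_1(F)\ge0$. The sheaves $F$ and $G^*$ are reflexive, hence locally free. On a general line, $F$ is a subbundle of non-negative degree in a trivial bundle, so $F$ and $G$ are trivial there and $c_1(F)=0$. Since
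\[
c_2(F)+c_2(G^*)\le c_2(F)+c_2(G)=n,
\]
we may assume that $m:=c_2(F)\le n/2$, replacing $F$ by the saturated subsheaf $G^*\subset E^*\simeq E$ if necessary.

Triviality on the general line gives $\HH^0(F(-1))=\HH^0(F^*(-1))=0$. So $F$ is the cohomology of a monad \eqref{monad} with $\dim V_1=\dim V_2=m$. Here $m>0$, as otherwise $F$ would be trivial and $E$ would have sections. Lift $F\subset E$ to a morphism from \eqref{monad} to \eqref{monadq}. By Lemma \ref{monads}(c) its component $V_1\to V$ is injective, because $\HH^0(G(-2))=0$. Let $V'$ be the image of $V_1$, and let $V''\subset V$ be a subspace of dimension $n-m$ annihilating the image of $V_2\to V^*$.

Since the lift commutes with the differentials, the map $U\ot V\to K_q\to U^*\ot V^*$ defined by $q$ sends $U\ot V'$ into the image of $U^*\ot V_2$. Hence $q(U\ot V',U\ot V'')=0$, and $q$ is special.
\end{proof}

\begin{lem}\label{special}
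For $n\ge8$, the special forms have codimension at least $2$ in $T$.
\end{lem}

\begin{proof}
Fix $m$ and $c=\dim(V'\cap V'')\le m$. The map $V'\to V/V''$ is square of corank $c$, so the pairs $(V',V'')$ depend on $2m(n-m)-c^2$ parameters. The kernel of $V'\ot V''\to\Lambda^2V$ is $S^2(V'\cap V'')$, so each pair imposes $3\bigl(m(n-m)-\binom{c+1}2\bigr)$ independent linear conditions on $q$. The codimension is therefore at least
\[
m(n-m)-\frac{c(c+3)}2\ \ge\ \frac{m(2n-3m-3)}2 .
\]
The right-hand side is concave in $m$. Its values at $m=1$ and $m=n/2$ are $n-3$ and $n(n-6)/8$, and both are at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $n\ge8$ be even and $r\in\{n-1,n\}$. By Lemma \ref{key}, $T_r$ is non-empty of codimension at most $1$ in $T$. The locus where the Pfaffians of $P$ and $Q$ both vanish has codimension $2$, and the special forms have codimension at least $2$. Some $q\in T_r$ avoids both sets, and then $E_q\in M^0_{ort}(r,n)$ by Lemma \ref{stable}.

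Now let $r=n=2p$ with $p=2$ or $3$, and let $q\in T_n$. By Proposition \ref{dictionary} it suffices to show that $E_q$ is not stable. Let $\mathcal S$ be the tautological subbundle on the Grassmannian $\G(p,V)$. The blocks $P,Q,R$ give a section of $(\Lambda^2\mathcal S^*)^{\oplus3}$. The top Chern class of this bundle is $\sigma_1^3=2\sigma_{2,1}$ if $p=2$, and $\sigma_{2,1}^3=2[\mathrm{pt}]$ if $p=3$. It is non-zero, so the section vanishes at some $V'$. This means that $U\ot V'$ is isotropic of half dimension in $K_q=U\ot V$. Then
\[
V'\ot\OO(-1)\to U\ot V'\ot\OO\to(V/V')^*\ot\OO(1)
\]
is a subcomplex of \eqref{monadq}, and the quotient complex is its dual. In both complexes the first map is injective on fibers, so both are monads. We obtain an exact sequence $0\to F\to E_q\to F^*\to0$ with $\rk F=p$ and $(c_1(F),c_2(F))=(0,p)$. The bundles $F$ and $E_q$ have the same reduced Hilbert polynomial, so $E_q$ is stable in neither sense.
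\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Relation with commutators}
If $Q$ is invertible, elimination in \eqref{matrix} identifies $\Ker q$ with the kernel of $PQ^{-1}R-RQ^{-1}P$. This is the matrix studied in \cite{AB}, where two of the three blocks are put in normal form before the kernel is considered. The count in Section \ref{sec:key} is short because it normalizes the kernel vector instead: $\mathrm{GL}(U)\times\mathrm{GL}(V)$ has only three orbits on $\PP(U\ot V)$.

\subsection{The two empty cases}
For $n=4$ and $n=6$ the set $T_n$ is still non-empty. For $n=6$ this is part of Lemma \ref{key}. For $n=4$, take for $P,Q,R$ the left multiplications by the quaternions $i,j,k$, so that $PQ^{-1}R-RQ^{-1}P=2I$. By Proposition \ref{dictionary} and Lemma \ref{stable}, orthogonal bundles with these invariants, without sections and trivial on the general line, do exist and form one irreducible family. Only their stability fails.

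\subsection{Odd $c_2$ and lower rank}
Moduli spaces with odd $c_2$ are raised as an open problem in \cite[Section 6.3]{AB}. Theorem \ref{main} applies to them in the two top ranks, although we do not decide when they are non-empty. For $r\le n-2$ the set $T_r$ is no longer open in a hypersurface, and our argument makes no claim.

\end{document}
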